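# Sharp energy decay for fractional wave equations with rough damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<s<2$. Green proved that a bounded, relatively dense damping $\gamma$ on $\mathbb R$ makes the energy norm of solutions of $w_{tt}+\gamma w_t+(1-\partial_x^2)^{s/2}w=0$ decay like $t^{-s/(4-2s)}$. We improve this to $t^{-2s/(6-3s)}$ and prove that the new rate is optimal. We also find the optimal exponent in every Hölder class, on the line and on the circle. On $\mathbb R^d$ and on closed manifolds, we show that the known exponents for dampings of low regularity can be improved for every damping satisfying the geometric control condition. These results disprove a conjecture of J. Wang and R. P. T. Wang.

## 1. Introduction

Let $X=\mathbb R^d$ and $\mu=1$, or let $X$ be a closed connected Riemannian manifold of dimension $d$ and $\mu\in\{0,1\}$. Fix $0<s<2$ and a bounded Borel function $\gamma\ge0$. We consider
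$$w_{tt}+\gamma w_t+B^2w=0,\qquad B=(\mu-\Delta)^{s/4}.$$
Writing $\|\cdot\|$ for the $L^2$ norm, set
$$E(t)=\big(\|Bw(t)\|^2+\|w_t(t)\|^2\big)^{1/2},\qquad N(t)=\sup\big\{E(t):\|(w(0),w_t(0))\|_{H^s\times H^{s/2}}\le1\big\}.$$
Both functions are nonincreasing. We say that there is *decay with exponent $r$* if $N(t)\le C(1+t)^{-r}$. Some authors use $E^2$ as the energy; we convert their exponents to our convention.

**Regularity.** For $0\le\alpha\le1$, let $\mathcal D_\alpha$ be the class of bounded Borel functions $\gamma\ge0$ such that, for some $K$,
$$\gamma(x)\le K\big(\gamma(y)+\operatorname{dist}(x,y)^\alpha\big)\qquad\text{for all }x,y.\tag{1.1}$$
Here $\operatorname{dist}^0=1$, so $\mathcal D_0$ contains every bounded damping. The class $\mathcal D_\alpha$ contains $\gamma$ if $\gamma\in C^{0,\alpha}$, or if $\sqrt\gamma\in C^{0,\alpha/2}$.

**Geometry.** On $\mathbb R$ and on $\mathbb T=\mathbb R/2\pi\mathbb Z$ we assume only that
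$$\inf_{x}\int_x^{x+R}\gamma>0\qquad\text{for some }R>0.\tag{1.2}$$
In general, $\gamma$ satisfies the *geometric control condition* (GCC) if there are $T,c>0$ and $\psi\in C_b^\infty(X)$ such that $0\le\psi\le\gamma$ and
$$\int_0^T\psi(x(t))\,dt\ge c\qquad\text{along every unit-speed geodesic.}\tag{1.3}$$
Here $C_b^\infty$ means smooth with all derivatives bounded. A uniformly continuous $\gamma$ that itself satisfies (1.3) satisfies the GCC: mollify $(\gamma-\delta)_+$ for small $\delta$. The control condition used in [WW] also implies the GCC.

**Exponents.** Put $\kappa=1-s/2$ and, for integers $m\ge1$,
$$\sigma_m(\alpha)=\kappa+\frac{m}{m+1+\alpha}\,(\kappa-\alpha)_+,\qquad r_m(\alpha)=\frac{s}{2\sigma_m(\alpha)}.$$
Let $r_\infty(\alpha)=\lim_{m\to\infty}r_m(\alpha)$. For $\alpha\ge\kappa$ all these exponents equal $s/(2-s)$. For $\alpha<\kappa$,
$$\frac{s(2+\alpha)}{6-3s-\alpha s}=r_1(\alpha)>r_2(\alpha)>\dots>r_\infty(\alpha)=\frac{s}{4-2s-2\alpha}.$$

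### Previous results

Malhi and Stanislavova [MS] introduced the problem on $\mathbb R$ and obtained the exponent $r_\infty(0)=s/(4-2s)$ for periodic damping. Green [G] proved that decay with this exponent is equivalent to (1.2). He also showed that for $s\ge2$, condition (1.2) is equivalent to exponential decay. Inami and Suzuki [IS] showed that (1.2) is necessary even for $N(t)\to0$. Green, Jaye and Mitkovski [GJM] obtained the exponent $s/(4-2s)$ on $\mathbb R^d$ for uniformly continuous damping under the GCC. See [CPSST, S] for related results.

On closed manifolds with $\mu=0$, the case $s=1$ models damped gravity water waves. For this case Kleinhenz and R. P. T. Wang [KW] obtained the exponent $1/2$ for bounded damping under geometric control. Alazard, Marzuola and J. Wang [AMW] obtained the sharp exponent $1$ on $\mathbb T$ for $\gamma\in C^{0,\alpha}$ with $\alpha>1/2$.

The strongest result we know is due to J. Wang and R. P. T. Wang [WW]. They proved decay with exponent $r_\infty(\alpha)$ on closed manifolds, under geometric control, when $\sqrt\gamma\in C^{0,\alpha/2}$. They conjectured that these rates are optimal, and proposed the dampings $(\cos x)^\alpha\mathbf 1_{(-\pi/2,\pi/2)}$ on $\mathbb T$ as the extremal examples.

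### New results

**Theorem 1 (line and circle).** *Let $X=\mathbb R$ or $\mathbb T$, and let $\gamma$ satisfy (1.2).*

*(a) If $\gamma\in\mathcal D_\alpha$, there is decay with exponent $r_1(\alpha)$. In particular, with no regularity assumption,*
$$E(t)\le C(1+t)^{-\frac{2s}{6-3s}}\,\|(w(0),w_t(0))\|_{H^s\times H^{s/2}}.$$

*(b) If the variation of $\gamma$ on unit intervals is uniformly bounded, there is decay with exponent $s/(2-s)$.*

Let $\mathcal V$ be the generator of the geodesic flow on $T^*X$, so that $\mathcal V=\xi\cdot\nabla_x$ on $\mathbb R^d$. An *escape function of degree $m$* for $\gamma$ is a real function $a(x,\xi)$, polynomial in $\xi$ of degree at most $m$ with $C_b^\infty$ coefficients, such that
$$\mathcal Va+\psi\ge1\ \text{ on }\{|\xi|=1\}\qquad\text{for some }\psi\in C_b^\infty(X)\text{ with }0\le\psi\le C\gamma.\tag{1.4}$$
Integrating along geodesics shows that (1.4) implies the GCC.

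**Theorem 2 (all dimensions).** *Let $\gamma\in\mathcal D_\alpha$ satisfy the GCC. Then $\gamma$ has an escape function of some finite degree $m\ge1$. For any such $m$, there is decay with exponent $r_m(\alpha)$.*

*One can take $m=1$ if $X=\mathbb R^d$ and $\gamma\ge c>0$ outside $\bigcup_j(x_j+F)$, where $F$ is compact and has a neighbourhood whose translates by the $x_j$ are disjoint.*

**Theorem 3 (optimality).** *Let $d\ge1$, $0\le\alpha\le1$, and $X=\mathbb R^d$ or $\mathbb T^d$. There is a damping $\gamma$ with an escape function of degree one such that:*

*(a) if $X=\mathbb R^d$, then $c\,t^{-r_1(\alpha)}\le N(t)\le C\,t^{-r_1(\alpha)}$ for all $t\ge1$;*

*(b) if $X=\mathbb T^d$, then $\limsup_{t\to\infty}t^{r_1(\alpha)}(\log t)\,N(t)=\infty$.*

*For $\alpha>0$ this damping satisfies $\gamma\in C^{0,\alpha}$ and $\sqrt\gamma\in C^{0,\alpha/2}$. For $\alpha=0$ it is the indicator function of an open set.*

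In dimension one the optimal exponents are therefore as follows.

| Class of dampings | Previous exponent | Optimal exponent |
|---|---|---|
| bounded | $\frac{s}{4-2s}$ | $\frac{2s}{6-3s}$ |
| $\sqrt\gamma\in C^{0,\alpha/2}$, $\alpha<\kappa$ | $\frac{s}{4-2s-2\alpha}$ (on $\mathbb T$) | $\frac{s(2+\alpha)}{6-3s-\alpha s}$ |
| bounded variation on unit intervals | $\frac{s}{4-2s}$ | $\frac{s}{2-s}$ |

Optimality in the last row follows from (5.1) below.

The conjecture of [WW] thus fails in the whole range $\alpha<\kappa$. By Theorem 2, every damping covered by their theorem in this range has a strictly larger exponent. By Theorem 1(b) and (5.1), their proposed examples have exactly the exponent $s/(2-s)$.

In dimension $d\ge2$, we prove optimality only for the class of dampings with an escape function of degree one. We do not know whether the exponent $r_1(\alpha)$ holds under the GCC alone.

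### Method

We use the standard framework of resolvent estimates and positive commutators, as in [AMW, WW]. There are two new ingredients. The first is an interpolation inequality with a rough weight (Proposition 2.2), which replaces estimates for commutators with $\sqrt\gamma$. The second is an example in which thin strips of damping sit at the nodes of a standing wave. They confine the wave while absorbing little of it. The weak absorption of a wave whose nodes lie on the absorbers is familiar in X-ray diffraction as the Borrmann effect.

Implicit constants may depend on $X,s,\gamma,\alpha,m$ and on fixed cutoffs and operators. They do not depend on the parameters $h,\rho,\varepsilon,\theta,\ell$ introduced below.

## 2. A weighted interpolation inequality

We start with the classical sublevel set lemma; see [CCW].

**Lemma 2.1.** *Let $F$ be a real $C^m$ function on a bounded interval $J$, with $F^{(m)}\ge G/2>0$. Then $|\{y\in J:|F(y)|\le G\delta^m\}|\le C_m\delta$ for all $\delta>0$.*

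*Proof.* Suppose the set has measure $(2m+1)\eta>0$. Since $m$ intervals of length $2\eta$ cannot cover it, it contains $m+1$ points at mutual distances at least $\eta$. The divided difference of $F$ at these points is at least $G/(2\,m!)$, by the mean value theorem for divided differences. By Lagrange's formula it is at most $(m+1)G\delta^m\eta^{-m}$. Hence $\eta\lesssim\delta$. ∎

**Proposition 2.2.** *Let $\gamma\in\mathcal D_\alpha(\mathbb R)$ and $m\ge1$. For all $\delta>0$ and $v\in H^{m+1}(\mathbb R)$,*
$$\int\gamma|v^{(m)}|^2\le C\Big(\delta^{-2m}\int\gamma|v|^2+\delta^2\int\gamma|v^{(m+1)}|^2+\delta^{1+\alpha}\int|v^{(m)}||v^{(m+1)}|\Big),\tag{2.1}$$
*where $C$ depends only on $m$ and the constant $K$ in (1.1).*

*Proof.* By density we may assume $v\in C_c^\infty$. Put $g=v^{(m)}$. For $x$ with $G:=|g(x)|>0$, let $J=J_x$ be the component containing $x$ of the open set $\{y:|g(y)-g(x)|<G/2\}$. This is a bounded interval on which $G/2\le|g|\le3G/2$. At both endpoints $|g-g(x)|=G/2$, so $\int_J|g'|\ge G$. Therefore
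$$G^2\le2\int_J|g||g'|,\qquad G^2\le|J|\int_J|g'|^2.\tag{2.2}$$
Apply Lemma 2.1 to $F=\operatorname{Re}(\overline{g(x)}\,v)/G$. It shows that
$$S=\{y\in J:|v(y)|\le G\delta^m\}$$
has measure at most $\eta:=C_m\delta$.

*Case $|J|\le2\eta$.* By (1.1), $\sup_J\gamma\le K(\inf_J\gamma+(2\eta)^\alpha)$. With the second inequality in (2.2), this gives
$$G^2\int_J\gamma\le K(2\eta)^2\int_J\gamma|g'|^2+K(2\eta)^{1+\alpha}G^2.$$

*Case $|J|>2\eta$.* Each $y\in S$ lies in an interval $I\subset J$ of length $2\eta$, and $|I\setminus S|\ge\eta$. Averaging (1.1) over $I\setminus S$ gives
$$\gamma(y)\le K\Big(\eta^{-1}\int_{J\setminus S}\gamma+(2\eta)^\alpha\Big).$$
Integrate this over $S$, and use $G\le\delta^{-m}|v|$ on $J\setminus S$. We obtain
$$G^2\int_J\gamma\le(1+K)\delta^{-2m}\int_J\gamma|v|^2+K(2\eta)^{1+\alpha}G^2.$$

In both cases, the bound $|g|\le3G/2$ and the first inequality in (2.2) yield (2.1) with all integrals taken over $J_x$.

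For $\tau>0$, the compact set $\{|g|\ge\tau\}$ is covered by finitely many of the $J_x$. In a minimal subcover, no point lies in three intervals. Sum over this subcover and let $\tau\to0$. ∎

For small $h>0$ put
$$P=-h^2\Delta-1,\qquad\Pi=\mathbf 1_{[-1,1]}(P).$$
A *semiclassical differential operator of order $m$* is a finite sum of terms $h^i\,b\,(hV_1)\cdots(hV_j)$ with $i\ge0$ and $0\le j\le m$. Here the function $b$ and the vector fields $V_1,\dots,V_j$ are $C_b^\infty$ and independent of $h$. Such operators are bounded on the range of $\Pi$, uniformly in $h$.

**Corollary 2.3.** *Let $\gamma\in\mathcal D_\alpha(X)$, and let $A$ be a semiclassical differential operator of order $m$. If $v=\Pi v$ and $0<\rho\le1$, then*
$$\|\sqrt\gamma\,Av\|^2\lesssim\rho^{-2m}\|\sqrt\gamma\,v\|^2+h^\alpha\rho^{1+\alpha}\|v\|^2.\tag{2.3}$$

*Proof.* We first treat $\rho=1$, for operators of every order. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, so that $Av=A\chi(P)v$. The kernel $\mathcal K$ of $A\chi(P)$ satisfies
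$$|\mathcal K(x,y)|\lesssim h^{-d}\big(1+\operatorname{dist}(x,y)/h\big)^{-d-2}.$$
On $\mathbb R^d$ this holds because $\chi(P)$ is convolution with a rescaled Schwartz function. On a closed manifold it holds because $\chi(P)$ is a semiclassical pseudodifferential operator of order $-\infty$ [Z, Chapter 14].

By Cauchy–Schwarz, $|Av(x)|^2\lesssim\int|\mathcal K(x,y)||v(y)|^2dy$. By (1.1), $\int\gamma(x)|\mathcal K(x,y)|\,dx\lesssim\gamma(y)+h^\alpha$. Hence
$$\|\sqrt\gamma\,Av\|^2\lesssim\|\sqrt\gamma\,v\|^2+h^\alpha\|v\|^2.\tag{2.4}$$

Now let $0<\rho\le1$ and $X=\mathbb R^d$. Fix a unit vector $\omega$ and $1\le j\le m$, and write $D=h\,\omega\cdot\nabla$. Apply Proposition 2.2, with order $j$ and $\delta=h\rho$, on the lines parallel to $\omega$, and integrate over these lines:
$$\|\sqrt\gamma D^jv\|^2\lesssim\rho^{-2j}\|\sqrt\gamma\,v\|^2+\rho^2\|\sqrt\gamma D^{j+1}v\|^2+h^\alpha\rho^{1+\alpha}\|D^jv\|\,\|D^{j+1}v\|.\tag{2.5}$$
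Bound the middle term by (2.4) and use $\rho^2\le\rho^{1+\alpha}$. This gives (2.3) for $A=D^j$. Finitely many powers $(\omega\cdot\nabla)^j$ span the homogeneous constant-coefficient operators of order $j$, so (2.3) follows for every $A$.

On a closed manifold, use a finite partition of unity by functions $\zeta$ supported in coordinate balls. Extend $\gamma$ from each closed coordinate ball to $\mathbb R^d$ by composing with the nearest-point projection. This projection is Lipschitz, so the extension satisfies (1.1). Thus (2.5) holds for $\zeta v$ in coordinates. Bound its middle term by (2.4) for the operator $D^{j+1}\circ\zeta$, conclude as before, and sum over the partition. ∎

## 3. Reduction to the Helmholtz equation

On $\mathcal H=\overline{\operatorname{Ran}B}\times L^2$ define
$$\mathcal A(p,u)=(Bu,\,-Bp-\gamma u),\qquad D(\mathcal A)=\mathcal H\cap(H^{s/2}\times H^{s/2}).$$
This is a bounded perturbation of a skew-adjoint operator, and
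$$\operatorname{Re}\langle\mathcal AU,U\rangle=-\|\sqrt\gamma\,u\|^2\qquad\text{for }U=(p,u).\tag{3.1}$$
So $\mathcal A$ generates a contraction semigroup, which describes the evolution of $(Bw,w_t)$. Initial data in $H^s\times H^{s/2}$ are mapped boundedly into $D(\mathcal A)$.

As in [G], we diagonalize. If $\lambda\in\mathbb R$ and $(\mathcal A-i\lambda)(p,u)=(f_1,f_2)$, then $z_\pm=u\pm ip$ satisfy
$$(B\mp\lambda)z_\pm=f_1\mp if_2\mp i\gamma u.\tag{3.2}$$

We use two known theorems.

* **Borichev–Tomilov** [BT, Theorem 2.4]. Let $\mathcal A$ generate a bounded semigroup on a Hilbert space, with no spectrum on $i\mathbb R$, and let $r>0$. If $\|(\mathcal A-i\lambda)^{-1}\|=O(|\lambda|^{1/r})$ as $|\lambda|\to\infty$, then $\|e^{t\mathcal A}\mathcal A^{-1}\|=O(t^{-r})$.
* **Logvinenko–Sereda** (see [K]). Suppose $\Omega\subset\mathbb R^d$ is *thick*, meaning that it occupies a fixed positive fraction of every cube of some fixed size. Then $\|u\|\le C\|u\|_{L^2(\Omega)}$ for all $u\in L^2$ with Fourier support in a fixed ball.

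**Lemma 3.1.** *Under the hypotheses of Theorem 1 or Theorem 2, $\mathcal A$ has no spectrum on $i\mathbb R$.*

*Proof.* Let $X=\mathbb R^d$. A spectral point $i\lambda$ would lie on the boundary of the spectrum, so there would be unit vectors $U_n=(p_n,u_n)$ with $(\mathcal A-i\lambda)U_n\to0$. By (3.1), $\sqrt\gamma\,u_n\to0$. By (3.2), $\mathbf 1_{(|\lambda|+1,\infty)}(B)u_n\to0$.

The averages of $\gamma$ over cubes of some fixed size are bounded below, and $\gamma$ is bounded. Hence $\{\gamma\ge\delta\}$ is thick for small $\delta$, and the Logvinenko–Sereda theorem gives $u_n\to0$. Then $Bp_n\to0$, so $p_n\to0$ because $B\ge1$. This is a contradiction.

If $X$ is closed, $\mathcal A$ has compact resolvent. Suppose $\mathcal A(p,u)=i\lambda(p,u)$. Then $\gamma u=0$ and $B^2u=\lambda^2u$. Thus $u$ is zero or a Laplace eigenfunction. It vanishes on a nonempty open set, or on a subset of $\mathbb T$ of positive measure. By unique continuation, $u=0$. Then $p\in\ker B\cap\overline{\operatorname{Ran}B}=\{0\}$. ∎

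We now introduce quasimodes that allow a larger error where the damping acts.

**Definition.** An *$\varepsilon$-mode* of a self-adjoint operator $L$ on $L^2(X)$ is a unit vector $z\in D(L)$ such that
$$Lz=f+\sqrt\gamma\,\varphi,\qquad\|f\|\le\varepsilon,\qquad\|\varphi\|\le\sqrt\varepsilon,\qquad\|\sqrt\gamma\,z\|\le\sqrt\varepsilon$$
for some $f,\varphi\in L^2$. If $\varepsilon\le1$, then $\|Lz\|\lesssim\sqrt\varepsilon$.

From now on,
$$\lambda=(\mu+h^{-2})^{s/4}\asymp h^{-s/2}=h^{\kappa-1}.$$

**Lemma 3.2.** *Let $h$ be small and $0<\varepsilon\le1$. If one of the operators*
$$h^{\kappa-1}P,\qquad B-\lambda,\qquad(B^2-\lambda^2)/\lambda$$
*has an $\varepsilon$-mode, then each of them has a $C\varepsilon$-mode.*

*Proof.* Let $\Lambda=(\mu-\Delta)/(\mu+h^{-2})\ge0$ and $L_\nu=\lambda(\Lambda^\nu-1)/\nu$. Up to scalar factors comparable to $1$, the three operators are $L_1$, $L_{s/4}$ and $L_{s/2}$. For $\nu,\nu'>0$ the function
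$$q(y)=\frac{\nu'}{y^{\nu'}-1}-\frac{\nu}{y^\nu-1}$$
has a removable singularity at $y=1$ and is bounded on $[0,\infty)$.

Given an $\varepsilon$-mode $z$ of $L_\nu$, put $z'=z+\lambda^{-1}q(\Lambda)L_\nu z$. By the spectral theorem, $z'\in D(L_{\nu'})$ and $L_{\nu'}z'=L_\nu z$. Moreover $\|z'-z\|\lesssim\sqrt\varepsilon/\lambda$. Hence $z'/\|z'\|$ is a $C\varepsilon$-mode of $L_{\nu'}$. ∎

**Proposition 3.3.**

*(a) Suppose $\mathcal A$ has no spectrum on $i\mathbb R$. Suppose also that, for some $\theta,\sigma>0$ and all small $h$, the operator $h^{\kappa-1}P$ has no $\theta h^\sigma$-mode. Then there is decay with exponent $s/(2\sigma)$.*

*(b) There is $c>0$ with the following property. If $h$ is small, $\varepsilon\le1$, and $h^{\kappa-1}P$ has an $\varepsilon$-mode, then $N(c/\varepsilon)\ge c\,h^{s/2}$.*

*Proof.* (a) Suppose $U=(p,u)$ is a unit vector with $\|(\mathcal A-i\lambda)U\|\le\varepsilon:=c_0h^\sigma$. By (3.1), $\|\sqrt\gamma\,u\|\le\sqrt\varepsilon$. By (3.2), $\|z_-\|\lesssim\sqrt\varepsilon/\lambda$. Since $\|z_+\|^2+\|z_-\|^2=2$ and $z_+=2u-z_-$, we get $\|z_+\|\ge1$ and $\|\sqrt\gamma\,z_+\|\lesssim\sqrt\varepsilon$.

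By (3.2) again, $z_+/\|z_+\|$ is a $C\varepsilon$-mode of $B-\lambda$. For small $c_0$, Lemma 3.2 then contradicts the hypothesis. Hence
$$\|(\mathcal A-i\lambda)^{-1}\|\lesssim h^{-\sigma}\asymp\lambda^{2\sigma/s}$$
for large $\lambda>0$. Complex conjugation gives the same bound for $\lambda\to-\infty$, and the Borichev–Tomilov theorem applies.

(b) By Lemma 3.2, $(B^2-\lambda^2)/\lambda$ has a $C\varepsilon$-mode $u$. In particular $\|B^2u\|\lesssim\lambda^2$ and $\|Bu\|\lesssim\lambda$. Let $w$ be the solution with data $(u/(i\lambda),u)$. These data have norm $O(\lambda)$ in $H^s\times H^{s/2}$.

The corresponding vector $U=(Bu/(i\lambda),u)$ satisfies $1\le\|U\|\lesssim1$ and
$$(\mathcal A^*+i\lambda)U=\big(0,\,-i\lambda^{-1}(B^2-\lambda^2)u-\gamma u\big)=(0,\,f+\sqrt\gamma\,\varphi),$$
with $\|f\|\lesssim\varepsilon$ and $\|\varphi\|\lesssim\sqrt\varepsilon$. So $\Phi(t)=e^{-i\lambda t}\langle e^{t\mathcal A}U,U\rangle$ satisfies
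$$|\Phi'(t)|\lesssim\varepsilon+\sqrt\varepsilon\,\|\sqrt\gamma\,w_t(t)\|.$$
By (3.1), $\int_0^\infty\|\sqrt\gamma\,w_t\|^2dt\le\|U\|^2/2$. Therefore
$$\|U\|\,E(t)\ge|\Phi(t)|\ge\|U\|^2-C\big(\varepsilon t+\sqrt{\varepsilon t}\big).$$
Thus $E(c/\varepsilon)\ge1/2$ for small $c$, and $N(c/\varepsilon)\gtrsim1/\lambda$. ∎

## 4. Upper bounds

### 4.1. Common setup

For Theorem 2, let $m$ be the degree of an escape function; one is constructed in §4.3. For Theorem 1 take $m=1$, and in part (b) use the value $\alpha=1$ in the following definitions. For $0<\theta\le1$ put
$$M=h^{-\kappa},\qquad\rho=h^{(\kappa-\alpha)_+/(m+1+\alpha)},\qquad\varepsilon=\frac{\theta\rho^m}{M}=\theta h^{\sigma_m(\alpha)},\qquad Y^2=\frac{1}{M\rho^m}.$$
Direct computation gives
$$\rho^{-2m}\varepsilon\le Y^2,\qquad h^\alpha\rho^{1+\alpha}\le Y^2,\qquad h\le Y^2\le h^{\kappa/(m+1)},\tag{4.1}$$
and
$$M\varepsilon\le\theta,\qquad M\sqrt\varepsilon\,Y=\sqrt\theta,\qquad hM\le1.\tag{4.2}$$

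Suppose that $z$ is an $\varepsilon$-mode of $h^{\kappa-1}P$, so that
$$h^{-1}Pz=M(f+\sqrt\gamma\,\varphi),\qquad\|f\|\le\varepsilon,\qquad\|\varphi\|,\ \|\sqrt\gamma\,z\|\le\sqrt\varepsilon.\tag{4.3}$$
We shall prove that, for small $h$,
$$1\lesssim Y^2+\sqrt\theta.\tag{4.4}$$
Since $Y\to0$ as $h\to0$, this is false when $\theta$ and $h$ are small. Lemma 3.1 and Proposition 3.3(a) then give decay with exponent $r_m(\alpha)$.

Put $v=\Pi z$. By (4.3) and (4.2), $\|Pz\|\lesssim\sqrt\varepsilon$. Since $P\ge1$ on the range of $1-\Pi$,
$$\|z-v\|+\|h\nabla(z-v)\|\lesssim\|Pz\|\lesssim\sqrt\varepsilon.\tag{4.5}$$
Hence $\frac12\le\|v\|\le1$ and $\|\sqrt\gamma\,v\|\lesssim\sqrt\varepsilon$. If $\gamma\in\mathcal D_\alpha$, then Corollary 2.3 and (4.1) give
$$\|\sqrt\gamma\,Av\|\lesssim Y\tag{4.6}$$
for each semiclassical differential operator $A$ of order $m$.

### 4.2. Proof of Theorem 1

Let
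$$e=|z|^2+|hz'|^2\in W^{1,1},\qquad W=\|\sqrt\gamma\,hz'\|.$$
We have $\|hz'\|^2=1+\langle Pz,z\rangle\lesssim1$, and
$$e'=-2\operatorname{Re}\big(h^{-1}Pz\cdot\overline{hz'}\big).$$
By (4.3),
$$\int|e'|\lesssim M\varepsilon+M\sqrt\varepsilon\,W.\tag{4.7}$$

Partition $\mathbb R$ into intervals $I$ of length $R$; on $\mathbb T$, use one interval of length $2\pi$. By (1.2),
$$\sup_Ie\le\inf_Ie+\int_I|e'|\lesssim\int_I\gamma e+\int_I|e'|.$$
Summing over $I$ gives
$$1\le\int e\lesssim\varepsilon+W^2+M\varepsilon+M\sqrt\varepsilon\,W.$$
By (4.1) and (4.2), the estimate (4.4) follows once we know that $W\lesssim Y$.

In case (a), this follows from (4.5) and (4.6) with $A=h\partial_x$.

In case (b), let $F=\operatorname{Re}(hz'\,\bar z)\in W^{1,1}$. Then $|F|\le e$ and
$$hF'=|hz'|^2-|z|^2-\operatorname{Re}(Pz\cdot\bar z).$$
Multiply by $\gamma$ and integrate by parts. Using the bound on the variation of $\gamma$, we get
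$$W^2\lesssim\varepsilon+h\int|F|\,|d\gamma|\lesssim\varepsilon+h\sum_I\sup_Ie\lesssim\varepsilon+h\int(e+|e'|).$$
By (4.7) and (4.2), $W^2\lesssim\varepsilon+h+\sqrt\varepsilon\,W$. Hence $W^2\lesssim\varepsilon+h\lesssim Y^2$. Since $r_1(1)=s/(2-s)$, this proves (b). ∎

### 4.3. Proof of Theorem 2

**Existence of an escape function.** Take $\psi,T,c$ as in (1.3). On the unit cosphere bundle $S^*X$ define
$$a_0(x,\xi)=\int_0^T(T-t)\,\psi(x(t))\,dt,$$
where $x(t)$ is the geodesic with initial data $(x,\xi)$. Integration by parts gives
$$\mathcal Va_0+T\psi=\int_0^T\psi(x(t))\,dt\ge c.$$
It suffices to find $a$, polynomial in $\xi$ with $C_b^\infty$ coefficients, such that $|\mathcal V(a-a_0)|\le c/2$ on $S^*X$. Then $2a/c$ is an escape function.

If $X$ is closed, embed it in some $\mathbb R^n$. This embeds $T^*X\simeq TX$ in $\mathbb R^{2n}$, linearly on each fibre. Extend $a_0$ smoothly from the compact submanifold $S^*X$, and approximate the extension in $C^1$ by a real polynomial on $\mathbb R^{2n}$. Since $\mathcal V$ is tangent to $S^*X$, the restriction of this polynomial has the required property.

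If $X=\mathbb R^d$, put
$$a_n(x,\xi)=c_n\int_{S^{d-1}}(1+\xi\cdot\eta)^n\,a_0(x,\eta)\,d\eta,\qquad n\ge1,$$
where $c_n$ makes the kernel have integral $1$ when $|\xi|=1$. This is a polynomial in $\xi$ with $C_b^\infty$ coefficients. The kernels form an approximate identity on the sphere, and $\nabla_xa_0(x,\cdot)$ is Lipschitz uniformly in $x$. So $\nabla_xa_n\to\nabla_xa_0$ uniformly on $S^*X$, and we take $a=a_n$ for large $n$.

**The case of degree one.** Take $\zeta_0,\zeta\in C_c^\infty(\mathbb R^d;[0,1])$ supported in the given neighbourhood of $F$, with $\zeta_0=1$ on $F$ and $\zeta=1$ near $\operatorname{supp}\zeta_0$. Put
$$a=\sum_j\zeta(x-x_j)\,(x-x_j)\cdot\xi,\qquad\psi=C\Big(1-\sum_j\zeta_0(x-x_j)\Big).\tag{4.8}$$
For $|\xi|=1$, we have $\mathcal Va=1$ over the sets $x_j+\operatorname{supp}\zeta_0$. Elsewhere $\psi=C$ and $\mathcal Va$ is bounded. Thus (1.4) holds for large $C$.

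**The decay estimate.** Let $a,\psi$ satisfy (1.4), with $a$ of degree $m$. Choose a formally symmetric semiclassical differential operator $A$ of order $m$ with semiclassical principal symbol $a$. Then
$$Q=\frac ih[P,A]$$
is a semiclassical differential operator of order $m+1$ with principal symbol $2\mathcal Va$.

By (1.4), $2\mathcal Va+2\psi\ge1$ on a uniform neighbourhood of $\{|\xi|=1\}$. Since $4m>m+1$, for large $C_0$ we have
$$2\mathcal Va+2\psi+C_0(|\xi|^2-1)^{2m}\ge c\,(1+|\xi|^2)^{2m}\qquad\text{on }T^*X.$$
The semiclassical Gårding inequality for a uniformly positive elliptic symbol (see [Z]) gives, for small $h$,
$$\|v\|^2\lesssim\langle Qv,v\rangle+2\langle\psi v,v\rangle+C_0\|P^mv\|^2.$$
Here $\langle\psi v,v\rangle\lesssim\|\sqrt\gamma\,v\|^2\lesssim\varepsilon$. Also $\|P^mv\|\le\|Pz\|\lesssim\sqrt\varepsilon$, because $|P|\le1$ on the range of $\Pi$. So
$$1\lesssim|\langle Qv,v\rangle|+\varepsilon.\tag{4.9}$$

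By symmetry and (4.3),
$$|\langle Qv,v\rangle|\le2|\langle h^{-1}Pv,Av\rangle|=2M\,|\langle f+\sqrt\gamma\,\varphi,\Pi Av\rangle|\lesssim M\varepsilon+M\sqrt\varepsilon\,\|\sqrt\gamma\,\Pi Av\|.$$
To remove $\Pi$ from the last term, note that
$$\|(1-\Pi)Av\|\le\|PAv\|\le\|APv\|+h\|Qv\|\lesssim\sqrt\varepsilon+h\lesssim Y.$$
Together with (4.6), this gives $\|\sqrt\gamma\,\Pi Av\|\lesssim Y$. By (4.2), $|\langle Qv,v\rangle|\lesssim\sqrt\theta$. Now (4.9) gives (4.4). ∎

## 5. Optimality: proof of Theorem 3

For a closed set $Z\subset X$, define
$$\gamma_Z=0\ \text{ on }Z,\qquad\gamma_Z(x)=\min\{1,\operatorname{dist}(x,Z)\}^\alpha\ \text{ for }x\notin Z.$$
This function has the regularity stated in Theorem 3.

On $\mathbb R^d$, our set $Z$ will lie in the union of the cubes $10ne_1+[-2,2]^d$, $n\ge0$. On $\mathbb T^d$, it will lie in $[-2,2]^d$. In both cases (4.8), with $F=[-\frac52,\frac52]^d$, gives an escape function of degree one; on the torus we use the periodic lift. Theorem 2 then gives the upper bound in (a). It remains to prove the lower bounds.

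### 5.1. The case $\alpha\ge\kappa$

We use the quasimodes of [AMW]. Suppose a damping on $\mathbb R^d$ or $\mathbb T^d$ vanishes on a small ball. Take $z=\zeta(x)e^{ix_1/h}$, with $\zeta$ smooth, supported in this ball, and $\|\zeta\|=1$. Then $\gamma z=0$ and $\|Pz\|\lesssim h$. So $z$ is a $Ch^\kappa$-mode of $h^{\kappa-1}P$ for every small $h$. Proposition 3.3(b) and the monotonicity of $N$ give
$$N(t)\ge c\,t^{-s/(2-s)},\qquad t\ge1.\tag{5.1}$$
With $Z=[-2,2]^d$, this proves Theorem 3 for $\alpha\ge\kappa$.

### 5.2. A standing wave between two combs

Let $\alpha<\kappa$, and write $\sigma=\sigma_1(\alpha)$ and $r=r_1(\alpha)$. Put
$$\rho=h^{(\kappa-\alpha)/(2+\alpha)},\qquad\text{so that}\qquad h^\alpha\rho^{2+\alpha}=h^\kappa,\qquad h^\kappa\rho=h^\sigma,\qquad\rho\ge h.\tag{5.2}$$
Let $I=[b,b+\ell]\subset[1,2]$. Assume that $h\le\ell/100$ and $\rho\le1/2$.

Consider the points $y\in\pi h\mathbb Z$ with $b+\ell/4\le|y|\le b+3\ell/4$. They are zeros of $\sin(x/h)$. There are $2\nu$ of them, where $\nu\asymp\ell/h$. Define the *comb* $\Omega=\Omega(h,I)$ and its inner part $\Omega'$ by
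$$\Omega=\bigcup_y(y-2h\rho,\,y+2h\rho),\qquad\Omega'=\bigcup_y[y-h\rho,\,y+h\rho].$$
The intervals forming $\Omega$ have disjoint closures, contained in the interior of $I\cup(-I)$. Moreover $|\Omega|\asymp\ell\rho$, and $|\sin(x/h)|\le2\rho$ on $\Omega$.

**Lemma 5.1.** *Let $\Sigma\subset\mathbb R$ have measure at most $h^\sigma$. Suppose that on the box $[-b-\ell,b+\ell]\times[-1,1]^{d-1}$,*
$$(h\rho)^\alpha\,\mathbf 1_{\Omega'}(x_1)\le\gamma(x)\le(2h\rho)^\alpha\,\mathbf 1_\Omega(x_1)+\mathbf 1_\Sigma(x_1).\tag{5.3}$$
*Then $h^{\kappa-1}P$ has a $Ch^\sigma/\ell$-mode.*

*Proof.* Let $S:\mathbb R\to[0,1]$ be an even smooth staircase function. It equals $1$ on $[-b,b]$ and is locally constant off $\Omega'$. As $|x|$ increases, it drops by $1/\nu$ across each component of $\Omega'$, following a fixed rescaled profile. Then $S=0$ for $|x|\ge b+\ell$, and
$$|S'|\lesssim\frac1{\ell\rho},\qquad|S''|\lesssim\frac1{\ell h\rho^2}.$$
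Put $v(x)=S(x)\sin(x/h)$. Then $\|v\|_{L^2(\mathbb R)}\asymp1$, and
$$g:=-h^2v''-v=-h^2S''\sin(x/h)-2hS'\cos(x/h)$$
satisfies $|g|\lesssim h(\ell\rho)^{-1}\mathbf 1_{\Omega'}$.

Let $z=v(x_1)\zeta(x')$, where $\zeta\in C_c^\infty((-1,1)^{d-1})$ is fixed and nonzero; take $\zeta=1$ if $d=1$. Then $h^{\kappa-1}Pz=f+\sqrt\gamma\,\varphi$, where
$$f=-h^{\kappa+1}v\,\Delta_{x'}\zeta,\qquad\varphi=h^{\kappa-1}\gamma^{-1/2}g\,\zeta,$$
and $\varphi=0$ wherever $g\zeta=0$. By (5.2) and (5.3),
$$\begin{aligned}
\|f\|&\lesssim h^{\kappa+1}\le h^\sigma,\\
\|\varphi\|^2&\lesssim h^{2\kappa}(h\rho)^{-\alpha}(\ell\rho)^{-2}\cdot\ell\rho=h^\sigma/\ell,\\
\|\sqrt\gamma\,z\|^2&\lesssim(h\rho)^\alpha\rho^2\cdot\ell\rho+|\Sigma|\lesssim h^\sigma.
\end{aligned}$$
Normalizing $z$ proves the lemma. ∎

### 5.3. The damping on $\mathbb R^d$

Let $h_n=2^{-n}$ and $\Omega_n=\Omega(h_n,[1,2])$ for $n\ge n_0$, where $n_0$ is large. Put
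$$Z=\bigcup_{n\ge n_0}\Big(10ne_1+\{x\in[-2,2]^d:x_1\notin\Omega_n\}\Big),\qquad\gamma=\gamma_Z.$$
In coordinates centred at $10ne_1$, condition (5.3) holds with $h=h_n$, $\ell=1$ and $\Sigma=\emptyset$. Lemma 5.1 and Proposition 3.3(b) give
$$N(c\,2^{n\sigma})\ge c\,2^{-ns/2}\qquad\text{for all large }n.$$
Since $N$ is nonincreasing and $r=s/(2\sigma)$, it follows that $N(t)\gtrsim t^{-r}$ for all $t\ge1$. This proves (a).

### 5.4. The damping on $\mathbb T^d$

Here we nest the combs, placing the finer ones inside. For $n\ge1$ let
$$I_n=[1+2^{-n},\,1+2^{1-n}],\qquad\Omega_n=\Omega(h_n,I_n).$$
The measure of a comb tends to $0$ with $h$. We may therefore choose the $h_n$ successively, so small that the combs are defined and
$$\sum_{j>n}|\Omega_j|\le h_n^\sigma,\qquad\log(1/h_n)\ge2^{n^2}.$$
Put
$$Z=\Big\{x\in[-2,2]^d:x_1\notin\bigcup_n\Omega_n\Big\},\qquad\gamma=\gamma_Z.$$
The box associated with $I_n$ does not meet the combs $\Omega_j$ with $j<n$. So (5.3) holds with $h=h_n$, $\ell=2^{-n}$ and $\Sigma=\bigcup_{j>n}\Omega_j$.

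Let $t_n=c\,2^{-n}h_n^{-\sigma}$. For small $c$ and large $n$, Lemma 5.1 and Proposition 3.3(b) give
$$N(t_n)\gtrsim h_n^{s/2}\asymp2^{-nr}\,t_n^{-r}.$$
Since $\log t_n\gtrsim2^{n^2}$, we conclude that $t_n^r(\log t_n)N(t_n)\to\infty$. This proves (b). ∎
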